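\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Quasipositivity and destabilization in open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orevkov proved that a classical braid is quasipositive whenever its positive Markov stabilization is. Hayden asked whether the same holds for closed braids in an arbitrary open book. We show that it does not. For the trivial monodromy, the analog of Orevkov's theorem is true if and only if the page is planar, and in positive genus the number of stabilizations needed to make a braid quasipositive is unbounded. Every closed contact 3-manifold, including the standard 3-sphere, has a supporting open book in which the analog fails. We use right-veering sequences of arcs and the mod 3 homology of branched double covers.
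\end{abstract}

\maketitle

\section{Introduction}

A braid is quasipositive if it is a product of positive half-twists. This property obviously survives a positive Markov stabilization. The converse is a deep result, proved with pseudoholomorphic curves.

\begin{theorem}[Orevkov \cite{Or}] \label{orevkov}
A braid $\beta\in B_n$ is quasipositive if and only if $\sigma_n\beta\in B_{n+1}$ is quasipositive.
\end{theorem}

Together with the transverse Markov theorem \cite{OS}, this makes quasipositivity a property of transverse links in $(S^3,\xi_{std})$ that can be tested on any braid representative. A recent preprint strengthens Theorem \ref{orevkov} to a bijection between Hurwitz orbits of factorizations \cite[Theorem 16.1]{Nod}.

Transverse links in a closed contact 3-manifold can be braided about any supporting open book, and the transverse Markov theorem remains true \cite{Pa}. Hayden \cite{Ha2} studied quasipositive braids in this setting and related them to complex curves in Stein surfaces. He pointed out that it is unknown whether positive destabilization preserves quasipositivity in open books other than the disk. In this paper we answer his question in the negative.

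We begin with the trivial monodromy, where the question is one about the surface braid groups $B_n(S)$. Here we can say exactly how far Orevkov's theorem extends.

\begin{theorem} \label{dichotomy}
Let $S$ be a compact connected oriented surface with non-empty boundary.

(1) If $S$ is planar, $\beta\in B_n(S)$, and $\sigma_n\beta\in B_{n+1}(S)$ is quasipositive, then $\beta$ is quasipositive.

(2) If $S$ has positive genus, there is a braid $\beta\in B_3(S)$ that is not quasipositive, although $\sigma_3\beta$ is a product of three positive half-twists.
\end{theorem}

The failure in positive genus persists for many monodromies, and no fixed number of stabilizations repairs it.

\begin{theorem} \label{many}
Let $S$ have positive genus. There is a finite index subgroup $\Gamma\subset\Mod(S)$ with the following property. Suppose that $\phi\in\Gamma$, and that the contact structure supported by $(S,\phi)$ has torsion Euler class. Then for every $k\geq 1$, the open book $(S,\phi)$ contains a closed $3k$-braid that can be made quasipositive by $k$ positive stabilizations, but not by fewer.
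\end{theorem}

The condition on the Euler class holds if $\phi=\id$, or if the 3-manifold is a rational homology sphere. A different and simpler construction applies to composite open books.

\begin{theorem} \label{composite}
Let $(S,\phi)$ be the boundary connected sum of two open books with connected bindings and non-trivial monodromies. Then $(S,\phi)$ contains a closed $1$-braid $K$ that is not quasipositive, such that $K$ and the trivial $1$-braid have a common positive stabilization.
\end{theorem}

\begin{cor} \label{all}
Every closed contact 3-manifold has a supporting open book with connected binding in which positive destabilization does not preserve quasipositivity. For $(S^3,\xi_{std})$, one can take the binding to be the connected sum of two right-handed trefoils.
\end{cor}

Orevkov also asked whether every minimal braid representative of a quasipositive link is quasipositive; see \cite[Question 1.1]{Ha1}. Theorem \ref{composite} shows that in other open books of the standard 3-sphere this is false even for the unknot with $sl=-1$. We do not settle that question for classical braids. Nor do we determine whether the conclusion of Theorem \ref{many} holds for all monodromies of a positive genus page.

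Our results are parallel to a known phenomenon for Dehn twists: the monodromy of an open book need not be a product of positive twists when the monodromy of a positive stabilization is one \cite{BEV, Wa}. The mechanism behind Theorem \ref{dichotomy}(2) is closer to an example from homological algebra. A sequence of disjoint arcs, each to the right of the one before, yields a product of positive half-twists (compare \cite{HKM}). On a surface of positive genus, four such arcs can form a cycle in which both pairs of opposite arcs intersect. Modulo 3, the resulting intersection numbers in a double cover are those of the Euler form of Bondal's quiver. Kuznetsov \cite{Ku} used this quiver to disprove the Jordan--H\"older property for derived categories, and our linear algebra is a version of his. The construction for Theorem \ref{composite} is a form of the Birman--Menasco exchange move \cite{BM}.

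Section 2 fixes the definitions and gives a criterion for destabilizing a braid. Section 3 treats composite open books. In Section 4 we construct the 3-braid of Theorem \ref{dichotomy}(2), and in Section 5 we use it to prove Theorem \ref{many}. Section 6 contains the proof of Theorem \ref{dichotomy}(1).

\section{Background}

\subsection{Closed braids in open books}
Let $S$ be a compact connected oriented surface with a distinguished boundary component $C$, and let $N$ be a collar of $C$. For a finite set $P$ of interior points, $\Mod(S,P)$ is the group of mapping classes that fix $\partial S$ pointwise and preserve $P$. We compose mapping classes from right to left. The braid group $B_n(S)$, where $n=|P|$, is the kernel of the forgetful map $\Mod(S,P)\to\Mod(S)$.

The standard choice of marked points is $P_n=\{p_1,\dots,p_n\}\subset N$. We always represent a monodromy $\phi\in\Mod(S)$ by a diffeomorphism that is the identity on $N$, so that $\phi$ is also an element of $\Mod(S,P_n)$. A closed $n$-braid in the open book $(S,\phi)$ is then encoded by an element $\beta\phi$ with $\beta\in B_n(S)$. Two such elements encode isotopic closed braids if and only if they are conjugate by an element of $B_n(S)$. The closed braid with $\beta=1$ is called trivial; it consists of $n$ meridians of the binding.

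\begin{definition}
An element of $B_n(S)$ is quasipositive if it is a product of positive half-twists along embedded arcs joining marked points. A closed braid in $(S,\phi)$ is quasipositive if it can be encoded by $\beta\phi$ with $\beta$ quasipositive.
\end{definition}

When $\phi=\id$, the closure of $\beta$ is quasipositive exactly when $\beta$ is, since conjugates of half-twists are half-twists.

To stabilize, put the point $p_{n+1}$ in a thinner collar of $C$ that misses $P_n$. Representing braids by diffeomorphisms supported outside this thinner collar, we get an inclusion $B_n(S)\subset B_{n+1}(S)$. Let $\sigma_n$ be the positive half-twist along a standard arc in $N$ from $p_n$ to $p_{n+1}$. The closed braid encoded by $\sigma_n\beta\phi$ is a {\em positive stabilization} of the one encoded by $\beta\phi$. The two are transversely isotopic in the supported contact structure \cite{Pa}.

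\subsection{Arcs and destabilization}
Fix a point $v\in C$. An {\em arc from $v$} is an embedded arc that joins $v$ to a marked point and misses the other marked points. Let $a$ and $a'$ be two such arcs that meet only at $v$. A regular neighborhood of $a\cup a'$ is a disk with two marked points, and we write $h(a,a')$ for the positive half-twist in this disk. It is the half-twist along the arc obtained by pushing $a\cup a'$ off $v$; this arc meets $a$ and $a'$ only at their marked endpoints. Positive half-twists move arcs to the right, so
\begin{equation} \label{move}
h(a,a')(a)=a' \qquad\text{if $a'$ leaves $v$ to the right of $a$.}
\end{equation}
Equalities of arcs are understood up to isotopy.

\begin{lemma} \label{destab}
Let $\Psi$ encode a closed $(n+1)$-braid in $(S,\phi)$. Suppose that $a$ and $a'$ are as in \eqref{move}, and that $\Psi(a)=a'$. Then this closed braid is a positive stabilization of the closed $n$-braid obtained from $h(a,a')^{-1}\Psi$ by forgetting the marked endpoint of $a$.
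\end{lemma}

\begin{proof}
Apply an isotopy of $S$, fixed on $\partial S$, that takes the marked points to $P_{n+1}$ and takes $a$ and $a'$ to standard arcs in $N$ ending at $p_{n+1}$ and $p_n$. After this, $h(a,a')=\sigma_n$. The class $\sigma_n^{-1}\Psi$ fixes $a$, so it has a representative that is the identity near $C\cup a$. Hence $\sigma_n^{-1}\Psi=\beta\phi$ with $\beta\in B_n(S)$.
\end{proof}

\subsection{Counting half-twists}
In a general open book, we use the self-linking number in place of the exponent sum. If the Euler class of the contact structure $\xi$ is torsion, the self-linking number $sl(L)$ of a null-homologous transverse link does not depend on the choice of a Seifert surface. The following fact is standard; see \cite{IK} for a general formula.

\begin{lemma} \label{count}
Suppose that $(S,\phi)$ supports a contact structure with torsion Euler class. Let $L$ be the closed $n$-braid encoded by $\beta\phi$, where $\beta$ is a product of $m$ positive half-twists. Then $L$ is null-homologous and $sl(L)=m-n$.
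\end{lemma}

\begin{proof}
The trivial $n$-braid bounds $n$ meridional disks and has $sl=-n$. Inserting a half-twist is an oriented band move inside a ball that meets the link in two vertical strands. To compute $sl$, choose a section of $\xi$ that is constant on this ball. The linking number of the braid with its push-off then increases by one, as it does for classical braids.
\end{proof}

\section{Composite open books}

\begin{proof}[Proof of Theorem \ref{composite}]
Write $S=S_1\cup S_2$, where $S_1\cap S_2$ is an arc $\delta$ starting at $v$, with $S_1$ on its left and $S_2$ on its right. The monodromy $\phi$ is the identity near $\delta$ and restricts to a non-trivial class on each $S_i$.

Since $S_i$ has connected boundary, $\Mod(S_i)$ acts faithfully on $\pi_1(S_i,v)$ \cite{FM}. This free group is generated by properly embedded arcs from $v$ to $C\cap S_i$, closed up through the strip $N\cap S_i$. We can therefore choose such an arc in each $S_i$ whose class is not fixed by $\phi$. Stop these two arcs shortly before they reach the boundary, at points $q_1\in N\cap S_1$ and $q_2\in N\cap S_2$. This gives arcs $a_1\subset S_1$ and $a_2\subset S_2$ from $v$ to $q_1$ and $q_2$. Let $b$ be the short final segment that was removed from the first arc.

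Both $a_1$ and $\phi(a_1)$ lie in $S_1$, so they are disjoint from $a_2$, and $a_2$ is to the right of both. Put
$$
h=h(a_1,a_2),\qquad h'=h(\phi(a_1),a_2),\qquad \Psi=h'\phi .
$$
The closed 2-braid encoded by $\Psi$ is quasipositive, and we can destabilize it in two ways.

First, $\phi$ fixes $b$, and the arc of $h'$ meets $b$ only at $q_1$. Lemma \ref{destab}, applied to the arcs $b$ and $h'(b)$, shows that $\Psi$ encodes a positive stabilization of the trivial 1-braid.

Second, $\Psi(a_1)=a_2$ by \eqref{move}. So $\Psi$ also encodes a positive stabilization of the closed 1-braid $K$ obtained from $h^{-1}h'\phi$ by forgetting $q_1$.

There are no half-twists on one strand, so it remains to show that $K$ is not trivial. We compare the two braids in the fundamental group $G$ of the mapping torus of $\phi$. Let $t\in G$ be the class of the vertical circle through $v$; the trivial 1-braid represents its conjugacy class. Let $\ell$ be a path in $N\cap S_2$ from $v$ to $q_2$, and set
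$$
x=\phi(a_1)\,a_1^{-1}\in\pi_1(S_1,v),\qquad y=a_2\,\ell^{-1}\in\pi_1(S_2,v),
$$
where paths are concatenated from left to right. By the choice of the arcs, $x\neq 1$ and $\phi(y)\neq y$. Under the braid $h^{-1}h'$, the point $q_2$ travels to $q_1$ along $a_2^{-1}\phi(a_1)$ and returns along $a_1^{-1}a_2$. Based at $v$ via $\ell$, this loop is $y^{-1}xy$. Thus $K$ represents the conjugacy class of
$$
x^{\pm1}\cdot (y\,t\,y^{-1}),
$$
where the sign depends only on the convention for the mapping torus.

The annulus $\delta\times S^1$ splits $G$ as an amalgamated product $G_1 *_{\langle t\rangle} G_2$, where $G_i=\pi_1(S_i,v)\rtimes\langle t\rangle$. We have $x^{\pm1}\in G_1\setminus\langle t\rangle$ and $yty^{-1}\in G_2\setminus\langle t\rangle$. Their product is cyclically reduced of length two, so it is not conjugate into either factor. In particular, it is not conjugate to $t$.
\end{proof}

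\begin{proof}[Proof of Corollary \ref{all}]
Every closed contact 3-manifold is supported by an open book with connected binding \cite{Gi}. Taking the boundary connected sum with the open book of the right-handed trefoil does not change the contact manifold. After doing this twice, we can apply Theorem \ref{composite}.
\end{proof}

\section{Pages of positive genus} \label{genus}

The obstruction in the previous section was a homotopy class, and it came from the monodromy. The next example is an identity in the braid group itself. Throughout this section, $S$ has positive genus.

\subsection{Four arcs}
Choose two simple loops $\lambda$ and $\mu$ based at $v$ that meet only at $v$, and whose four ends alternate there. Read from left to right, the ends belong to $\lambda,\mu,\lambda,\mu$. Such loops exist in a one-holed torus, and they are independent in $H_1(S;\ZZ/2)$.

Let $a_1$ and $a_3$ start along the first and the third end, and follow $\lambda$ from opposite directions. Near the midpoint of $\lambda$, let them cross each other once transversely and stop immediately afterwards. Construct $a_2$ and $a_4$ from $\mu$ in the same way, and mark the four endpoints. Then:
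\begin{itemize}
\item the arcs leave $v$ in the order $a_1,a_2,a_3,a_4$ from left to right;
\item away from $v$, the arcs $a_1$ and $a_3$ cross once, the arcs $a_2$ and $a_4$ cross once, and all other pairs are disjoint.
\end{itemize}

Since $a_1$ and $a_4$ are disjoint, we can move the whole configuration by an isotopy so that the marked points form $P_4$, and $a_1$ and $a_4$ are the standard arcs to $p_4$ and $p_3$. Then $h(a_1,a_4)=\sigma_3$. Put $h_i=h(a_i,a_{i+1})$ for $i=1,2,3$. By \eqref{move},
$$
h_3h_2h_1(a_1)=a_4=\sigma_3(a_1).
$$
As in the proof of Lemma \ref{destab}, it follows that $\beta=\sigma_3^{-1}h_3h_2h_1$ lies in $B_3(S)$. We have obtained the identity
\begin{equation} \label{identity}
\sigma_3\beta=h_3h_2h_1\quad\text{in } B_4(S).
\end{equation}

\subsection{Double covers}
Enlarge $S$ by an external collar along $C$, and mark the point $v$, which is now an interior point. All our mapping classes extend by the identity. Let $\mathcal{C}$ be the set of double covers of the enlarged surface that are branched exactly over the five points $v,p_1,\dots,p_4$. This is a finite set, on which $H^1(S;\ZZ/2)$ acts freely and transitively.

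If a mapping class preserves a cover $\Sigma\in\mathcal{C}$, we always take the lift that is the identity over the external collar. A positive half-twist preserves every $\Sigma\in\mathcal{C}$, and it lifts to the right-handed Dehn twist about the preimage of its arc. We choose the sign of the intersection form so that the right-handed twist about a curve of class $u$ acts on $H_1(\Sigma)$ by the transvection
$$
T_u(w)=w+\ip{w}{u}\,u .
$$

\begin{definition} \label{gamma}
Let $\Gamma\subset\Mod(S)$ consist of the classes that preserve every $\Sigma\in\mathcal{C}$ and act trivially on $H_1(\Sigma;\FF_3)$ for each of them.
\end{definition}

This is a subgroup of finite index.

\begin{lemma} \label{eigen}
There is a cover $\Sigma\in\mathcal{C}$ such that the action of $\beta$ on $H_1(\Sigma;\FF_3)$ has a $(-1)$-eigenspace of dimension at least two.
\end{lemma}

\begin{proof}
In any $\Sigma\in\mathcal{C}$, the preimage of $a_i$ is a simple closed curve. Let $A_i$ be its integral homology class. We orient the first curve arbitrarily, and the others so that the lift of $h_i$ takes $A_i$ to $A_{i+1}$.

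Let $u_i$ be the class of the curve over the arc of $h_i$. This curve meets the preimage of $a_i$ transversely in one point, so $\ip{A_i}{u_i}=\pm1$. Therefore $e_i=A_{i+1}-A_i$ equals $\pm u_i$, and $h_i$ acts by $T_{e_i}$. The equation $T_{e_i}(A_i)=A_i+e_i$ then gives
$$
\ip{A_i}{A_{i+1}}=1,\qquad i=1,2,3.
$$
The braid $\beta$ is the identity near the union of $a_1$ with the external collar, so its lift fixes $A_1$. By \eqref{identity}, the lift of $\sigma_3$ takes $A_1$ to $A_4$. The same reasoning as above shows that $\sigma_3$ acts by $T_e$, where $e=A_4-A_1=e_1+e_2+e_3$, and that
$$
\ip{A_1}{A_4}=1 .
$$

We now choose the cover. The curves over $a_1$ and $a_3$ meet once over $v$ and twice over the crossing point of $a_1$ and $a_3$. The last two intersections have the same sign, because the covering involution exchanges them, preserves the orientation of $\Sigma$, and reverses both curves. So $\ip{A_1}{A_3}=\pm1\pm2$.

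Suppose we change the cover by a class in $H^1(S;\ZZ/2)$. The only cycle in the graph $a_1\cup a_3$ is $\lambda$. If the class vanishes on $\lambda$, the picture over this graph is unchanged. Otherwise we may keep the picture near $v$ and exchange the two sheets along $a_3$ before it reaches the crossing point. This changes the sign of the two intersections over the crossing point relative to the one over $v$. The same discussion applies to $a_2\cup a_4$ and $\mu$. Since $\lambda$ and $\mu$ are independent, there is a cover $\Sigma$ in which
$$
\ip{A_1}{A_3}=\pm3,\qquad \ip{A_2}{A_4}=\pm3 .
$$

From now on we work in this cover, with coefficients in $\FF_3$. Expanding $e_i=A_{i+1}-A_i$, we find
\begin{equation} \label{gram}
\ip{e_1}{e_2}=2,\qquad \ip{e_2}{e_3}=2,\qquad \ip{e_1}{e_3}=-2 .
\end{equation}
Consider the vectors $w=e_1+e_2$ and $w'=e_2+e_3$. By \eqref{gram},
\begin{align*}
w&\xmapsto{\;T_{e_1}\;}e_2-e_1\xmapsto{\;T_{e_2}\;}-w\xmapsto{\;T_{e_3}\;}-w,\\
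w'&\xmapsto{\;T_{e_1}\;}w'\xmapsto{\;T_{e_2}\;}e_3-e_2\xmapsto{\;T_{e_3}\;}-w' .
\end{align*}
Also $\ip{w}{e}=\ip{w'}{e}=0$, so $T_e$ fixes both vectors. The braid $\beta$ acts by $T_e^{-1}T_{e_3}T_{e_2}T_{e_1}$, and hence it takes $w$ to $-w$ and $w'$ to $-w'$. Finally, $\ip{w}{w'}=2\neq0$, so $w$ and $w'$ are linearly independent.
\end{proof}

The next lemma is the simplest case of Dieudonn\'e's observation that symplectic involutions need one more transvection than their rank suggests \cite{Di}.

\begin{lemma} \label{two}
On a vector space over $\FF_3$ with an alternating form, the $(-1)$-eigenspace of a product $T_uT_{u'}$ has dimension at most one.
\end{lemma}

\begin{proof}
The image of $T_uT_{u'}-1$ lies in the span $U$ of $u$ and $u'$, so the $(-1)$-eigenspace lies in $U$. If this eigenspace had dimension two, it would equal $U$. Both transvections preserve $U$, and we would have $T_{u'}=-T_u^{-1}$ on $U$. This is impossible, since the only eigenvalue of the left side is $1$ and the only eigenvalue of the right side is $-1$.
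\end{proof}

\begin{prop} \label{notqp}
Suppose that $\phi\in\Gamma$, and that $(S,\phi)$ supports a contact structure with torsion Euler class. Then the closed 3-braid encoded by $\beta\phi$ is a knot with $sl=-1$. It is not quasipositive, but it has a quasipositive positive stabilization.
\end{prop}

\begin{proof}
By \eqref{identity}, the stabilization $\sigma_3\beta\phi=h_3h_2h_1\phi$ is quasipositive. It permutes the four marked points cyclically, and it has $sl=-1$ by Lemma \ref{count}. So the closed 3-braid is also a knot with $sl=-1$.

Suppose that this 3-braid is quasipositive. By Lemma \ref{count}, a quasipositive expression for it has exactly two half-twists. Thus
$$
\beta\phi=g\,(f f'\phi)\,g^{-1}
$$
for some $g\in B_3(S)$ and some positive half-twists $f,f'\in B_3(S)$. This equation remains true after we add the marked points $p_4$ and $v$.

Let $\Sigma$ be the cover given by Lemma \ref{eigen}, and let $\Sigma'\in\mathcal{C}$ be its pull-back by $g$. A lift of $g$ is a diffeomorphism $\Sigma'\to\Sigma$ that conjugates the lift of $ff'\phi$ to the lift of $\beta\phi$. Since $\phi\in\Gamma$, it acts trivially on the mod 3 homology of both covers. So the action of $\beta$ on $H_1(\Sigma;\FF_3)$ is conjugate to a product of two transvections on $H_1(\Sigma';\FF_3)$. This contradicts Lemmas \ref{eigen} and \ref{two}.
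\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(2)]
The open book $(S,\id)$ supports the tight contact structure on a connected sum of copies of $S^1\times S^2$, which has zero Euler class. The statement follows from \eqref{identity} and Proposition \ref{notqp} with $\phi=\id$.
\end{proof}

\section{The number of stabilizations}

\begin{proof}[Proof of Theorem \ref{many}]
We use the group $\Gamma$ of Definition \ref{gamma}. Choose disjoint half-disks $D_1,\dots,D_k\subset N$, each meeting $C$ in an arc. For each $i$, carry out the construction of Section \ref{genus} in the complement of the half-disks $D_j$ with $j\neq i$, placing the four marked points and the standard arcs in $D_i$. We get a half-twist $\sigma^{(i)}$ supported in $D_i$, and a 3-braid $\beta^{(i)}$ that is the identity on the other half-disks. Each product $\sigma^{(i)}\beta^{(i)}$ is a product of three positive half-twists.

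Let $L$ be the closed $3k$-braid encoded by $\beta^{(1)}\cdots\beta^{(k)}\phi$. It has $k$ components. If we forget all but one of them, the remaining component is the closed braid of Proposition \ref{notqp}. Since $\sigma^{(i)}$ commutes with $\beta^{(j)}$ for $i\neq j$, we have
$$
\sigma^{(1)}\cdots\sigma^{(k)}\,\beta^{(1)}\cdots\beta^{(k)}\phi
=(\sigma^{(1)}\beta^{(1)})\cdots(\sigma^{(k)}\beta^{(k)})\,\phi .
$$
By Lemma \ref{destab}, applied $k$ times, the left side encodes a $k$-fold positive stabilization of $L$. The right side has $3k$ positive half-twists on $4k$ strands. So $L$ becomes quasipositive after $k$ stabilizations, and $sl(L)=-k$.

Now let $L'$ be any quasipositive braid obtained from $L$ by positive stabilizations. Write it with $m$ positive half-twists on $n$ strands. By Lemma \ref{count}, $n-m=k$. Form a graph whose vertices are the $n$ marked points, with one edge joining the endpoints of each half-twist. This graph has at least $n-m=k$ connected components. Each of them is a union of cycles of the permutation of $L'$, and there are only $k$ cycles. Therefore every half-twist joins two points that lie on the same component of $L'$.

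Forget all components of $L'$ except one. Each half-twist then either remains a positive half-twist or becomes trivial. It follows that every component of $L'$ is a quasipositive closed braid. By Proposition \ref{notqp}, each of the $k$ components of $L$ must have been stabilized at least once.
\end{proof}

\section{Planar pages}

For a planar page, one would like to replace the holes by extra strands and apply Theorem \ref{orevkov}. The difficulty is that the resulting factorization could contain half-twists that end on the extra strands. This can be ruled out by the Hurwitz version of Orevkov's theorem in \cite{Nod}. We give a different argument, which needs only Theorem \ref{orevkov} and the following two facts due to Rudolph.

First, a product of $k$ positive half-twists in $B_d$ has a closure that bounds a surface in $B^4$ made of $d$ disks and $k$ bands. There is one disk for each marked point, and each band joins the disks at the endpoints of its half-twist \cite{Ru1}. Second, the slice-Bennequin inequality \cite{Ru2} says the following. If the closure of a $d$-braid with exponent sum $k$ bounds a smooth oriented surface $F\subset B^4$ without closed components, then $\chi(F)\leq d-k$.

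\begin{proof}[Proof of Theorem \ref{dichotomy}(1)]
Regard $S$ as a disk with $r$ holes and outer boundary $C$. Suppose that $\sigma_n\beta$ is a product of $k+1$ positive half-twists in $B_{n+1}(S)$. Fill each hole with a disk containing $2k+1$ new marked points, and extend $\beta$ by the identity. This gives a classical braid $\beta^+$ on $d=n+r(2k+1)$ strands. It has a positive Markov stabilization that is a product of $k+1$ positive half-twists. By Theorem \ref{orevkov}, $\beta^+$ is a product of positive half-twists, and by the exponent sum there are exactly $k$ of them. Let $L$ be the closure of $\beta^+$, and let $F\subset B^4$ be the corresponding surface, so that $\chi(F)=d-k$.

We claim that none of these half-twists ends at a new marked point. Suppose that one of them ends at a new point $q$. The half-twists have at most $2k$ endpoints in all, so the hole containing $q$ also contains a point $q'$ that is not an endpoint. Let $O$ and $O'$ be the one-strand components of $L$ given by $q$ and $q'$. Then $O'$ bounds a disk $E$ that is a component of $F$; in particular, $\lk(O',L\setminus O')=0$.

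Since $\beta^+$ is the identity on the filled hole, $O$ and $O'$ cobound an annulus in $S^3$ that misses the rest of $L$. Forgetting the $n$ original strands makes $\beta^+$ trivial, so $\lk(O,O')=0$. Hence the annulus induces the zero framing on $O'$, and $\lk(O,L\setminus O)=0$.

We can therefore take a parallel copy of $E$ that is disjoint from $F$ and has its boundary on the annulus. Together with part of the annulus, it forms a disk bounded by $O$. Attach this disk to $F$ and push it into the interior of $B^4$. The result is an embedded oriented surface $F'$ with boundary $L\setminus O$, and
$$
\chi(F')=d-k+1 .
$$
The component of $F$ containing $O$ is made of at least two disks, while $O$ has only one strand. So this component has other boundary circles, and $F'$ has no closed components. But $L\setminus O$ is the closure of a braid on $d-1$ strands, and its exponent sum is $k$ because $\lk(O,L\setminus O)=0$. The slice-Bennequin inequality gives $\chi(F')\leq d-1-k$. This contradiction proves the claim.

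Now forget all but one of the new points in each hole. The image of $\beta$ in $B_{n+r}$ is a product of $k$ positive half-twists whose endpoints lie in $P_n$. Their arcs can be pushed off the holes, so these half-twists come from $B_n(S)$. The map $B_n(S)\to B_{n+r}$ is injective, by the Birman exact sequence for the disk with $r$ punctures \cite{FM}. Hence $\beta$ is a product of $k$ positive half-twists in $B_n(S)$.
\end{proof}

\end{document}
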